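\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SkC}{\mathbf{Sk}}
\newcommand{\SkAlg}{\operatorname{SkAlg}}
\newcommand{\SkMod}{\operatorname{SkMod}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\id}{\operatorname{id}}
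\newcommand{\So}{\Sigma^{\circ}}

\begin{document}

\begin{center}
\textbf{\large Non-Affineness of Quantum Character Stacks\\ via a Sharp Adjunction Inequality for Skeins}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
This paper decides whether the skein algebra of a closed surface determines its skein category through global sections when the quantum parameter is generic. For $SL_2$ this is so on the sphere and on the torus. We prove that it fails in every genus $g\geq 2$ and for every semisimple group.

For simply connected groups of rank $r$ we find an explicit set of at most $3^r$ irreducible representations which generates the skein category. Its largest highest weight is $(2g-2)\rho$, and this weight cannot be omitted. For $SL_2$ we identify the modules without global sections with the modules over a quantum torus.

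As a consequence, skein modules of $3$-manifolds satisfy an adjunction inequality along every closed surface, and the inequality is sharp for every fibration over the circle with fibre of genus at least two.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper compares two quantizations of the moduli of $G$-local systems on a closed oriented surface $\Sigma$. The first is the skein algebra $\SkAlg(\Sigma)$, which deforms the functions on the character variety. The second is the factorization homology $\int_\Sigma \Rep_q G$ of Ben-Zvi, Brochier and Jordan \cite{BZBJa,BZBJb}, which deforms the category of quasi-coherent sheaves on the character stack. By a theorem of Cooke \cite{Cooke} the latter is the category of modules over the skein category $\SkC(\Sigma)$. The skein algebra is the endomorphism algebra of the empty object, so there is a functor of global sections
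\[
\Gamma\colon \SkC(\Sigma)\text{-Mod}\longrightarrow \SkAlg(\Sigma)\text{-Mod},\qquad F\longmapsto F(\emptyset)\ .
\]
The skein category splits according to the characters of the centre of $G$, and $\Gamma$ only sees the part belonging to the trivial character. We call this part \emph{neutral}.

At $q=1$ the functor $\Gamma$ kills many neutral modules, because reducible local systems have non-central automorphisms. Quantization tends to remove such modules. For $SL_2$ and generic $q$ none is left on the sphere; this is what underlies the computations of Hoste and Przytycki \cite{HP,Prz}. None is left on the torus either, see the work of Gunningham, Jordan and Vazirani \cite{GJV}, which treats $GL_N$ and $SL_N$. Statements of this type allow one to compute with an algebra in place of a category, as in Kinnear's determination of the skein modules of torus bundles \cite{Kinnear}. This leads to the following problem.

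\begin{question}
Let $q$ be generic and let $\Sigma$ have genus $g\geq 2$. Is $\Gamma$ an equivalence on neutral modules? If it is not, which objects have to be added to $\emptyset$ in order to generate $\SkC(\Sigma)$?
\end{question}

We are not aware of an answer in the literature for any non-abelian $G$. Related finiteness theorems are proved in \cite{GJS,JR}. For $SL_2$ the skein module of $\Sigma\times S^1$, which is the zeroth Hochschild homology of $\SkC(\Sigma)$, was computed by Gilmer--Masbaum \cite{GM} and Detcherry--Wolff \cite{DW}. \emph{We show that the answer to the first question is always negative, and we find the exact largest weight needed in the second.}

\subsection*{Outline and summary of results}

\paragraph{Notation:}
The group $G\neq 1$ is semisimple and simply connected of rank $r$. Its weight lattice is $P$, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and $\rho=\sum_i\omega_i$. We write $\mu\geq\nu$ if $\mu-\nu$ is a sum of positive roots, and $V_\mu$ for the simple module of highest weight $\mu$. The parameter $q$ is not a root of unity. The surface $\Sigma$ is closed, connected and oriented of genus $g$, and
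\[
\lambda:=(2g-2)\rho\ .
\]
This weight lies in the root lattice, so $V_\lambda$ is neutral when $g\geq 1$.

\paragraph{Part I: A state sum on the punctured surface.}
Let $\So$ be $\Sigma$ with an open disk removed. After fixing conventions in Section~\ref{sec:background}, we construct in Section~\ref{sec:statesum} a homomorphism $\Phi_\mu$ from the endomorphisms of $V_\mu$ in $\SkC(\So)$ to a quantum torus $\Ta$. It kills every endomorphism which factors through a module with no weight $\geq\mu$. Sliding a strand of weight $\nu$ across the missing disk multiplies its contribution by $q^{\pm2(\mu-\lambda,\nu)}$. Both our lower bound and our upper bound come from this formula.

The state sum is a relative of Jaeger's composition product \cite{Jaeger}, Turaev's coproduct \cite{TuraevSkein} and the $q$-nonabelianization of Neitzke and Yan \cite{NY}. The point added here is that a highest weight vector at the ends of a skein can cancel the Euler class of $\Sigma$.

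\paragraph{Part II: Closed surfaces and three-manifolds.}
Section~\ref{sec:generators} answers the question.

\begin{introthm}\label{thm:A}
Let $g\geq 2$. In $\SkC(\Sigma)$ the object $V_\lambda$ is not a retract of a finite direct sum of objects $V_\mu$ with $\mu\not\geq\lambda$. In particular, there is a non-zero neutral module $F$ with $\Gamma(F)=0$.
\end{introthm}

The same holds for groups which are not simply connected (Remark~\ref{rem:isogeny}). In the opposite direction, put
\[
\Lambda_g:=\bigl\{\mu\text{ dominant}\ \big|\ \text{for each } i,\ \langle\mu,\alpha_i^\vee\rangle\leq 1\ \text{ or }\ (\mu-\lambda,\omega_i)=0\bigr\}\ .
\]

\begin{introthm}\label{thm:B}
Every object of $\SkC(\Sigma)$ is a retract of a finite direct sum of objects $V_\mu$ with $\mu\in\Lambda_g$. The set $\Lambda_g$ has at most $3^r$ elements. If $g\geq 2$, it contains $\lambda$, and $\lambda-\mu$ is a non-negative rational combination of simple roots for every $\mu\in\Lambda_g$.
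\end{introthm}

The proof uses that surface braid groups become Heisenberg groups once the exchange of two strands is made central, a phenomenon studied in \cite{BGG,BPS}. Numerical conditions of a similar kind govern Hamiltonian reduction of $D$-modules in the work of McGerty and Nevins \cite{MN}. For $SL_2$ we describe the kernel of $\Gamma$ completely.

\begin{introthm}\label{thm:C}
Let $G=SL_2$. If $g\leq 1$, then $\Gamma$ is an equivalence on neutral modules. If $g\geq 2$, the category of neutral modules killed by $\Gamma$ is equivalent to the category of modules over the quantum torus of $H_1(\Sigma;\Z)$.
\end{introthm}

Section~\ref{sec:3mfd} turns to an oriented $3$-manifold $M$ containing $\Sigma$ in its interior. Consider a ribbon graph transverse to $\Sigma$ whose edges cross it in the positive direction with labels $V_{\mu_1},\dots,V_{\mu_k}$. Its \emph{weight along $\Sigma$} is $\mu_1+\dots+\mu_k$. Let $\SkMod_{\not\geq\lambda}(M)$ be the subspace of the skein module spanned by the graphs whose weight along $\Sigma$ is not $\geq\lambda$.

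\begin{introthm}\label{thm:D}
Let $g\geq 2$.
\begin{enumerate}
\item $\SkMod(M)$ is spanned by graphs whose weight along $\Sigma$ lies in $\Lambda_g$.
\item If $M$ fibres over the circle with fibre $\Sigma$, then
\[
\dim\,\SkMod(M)/\SkMod_{\not\geq\lambda}(M)\ \geq\ |\Tors H_1(M;\Z)|^{\,r}\ \geq\ 1\ ,
\]
and the first inequality is an equality for $G=SL_2$.
\end{enumerate}
\end{introthm}

For $SL_2$ this says that links meeting a fibre in at most $2g-2$ points span the skein module, while links meeting it in fewer points do not. For every $G$, the twisted Hochschild homology of the skein algebra misses part of the neutral skein module of every mapping torus of genus at least two.

In rank $r\geq 2$ we do not determine which weights of $\Lambda_g$ other than $\lambda$ are needed, nor the full kernel of $\Gamma$.

\part{A state sum on the punctured surface}

\section{Background on quantum groups and skeins}\label{sec:background}
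We first list the standard facts about quantum groups that we use. We then recall skein categories and describe their morphisms by diagrams.

\subsection{The ribbon category}
Let $(-,-)$ be the usual Weyl invariant form on $P$ and choose $d\geq 1$ with $d\,(P,P)\subset\Z$. The ground field has characteristic zero and contains an element $q^{1/d}\neq0$ which is not a root of unity. Let $\Ca=\Rep_qG$ be the ribbon category of finite dimensional $U_q(\mathfrak g)$-modules of type one. We need the following properties, see \cite{Jantzen,BK}.

\begin{enumerate}
\item[(Q1)] The category $\Ca$ is semisimple and its morphisms preserve weights. The product $V_\mu\otimes V_\nu$ is the sum of $V_{\mu+\nu}$ and of modules $V_\eta$ with $\eta<\mu+\nu$.
\item[(Q2)] Consider a crossing of two upward strands. Let the overpassing strand carry a vector $x$ of weight $\alpha$, and the underpassing strand a vector $y$ of weight $\beta$. Up to the flip of the factors, the crossing sends $x\otimes y$ to $q^{\pm(\alpha,\beta)}x\otimes y$ plus a linear combination of terms $Fx\otimes Ey$. Here $\pm$ is the sign of the crossing, and $E,F\in U_q(\mathfrak g)$ have weights $\eta,-\eta$ for some $\eta>0$.
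\item[(Q3)] In a weight basis and its dual basis, cups and caps are diagonal. There is a sign $\varepsilon$ such that a full counterclockwise turn of a strand carrying weight $\nu$ contributes the factor $q^{2\varepsilon(\rho,\nu)}$.
\item[(Q4)] For one of its two orientations, a meridian labelled by $X$ acts on a strand labelled by $V_\mu$ as the scalar $\sum_\nu \dim X_\nu\, q^{2(\mu+\rho,\nu)}$.
\end{enumerate}

Property (Q2) is the triangular shape of the $R$-matrix and of its inverse. In any of the usual conventions it holds for one of two opposite systems of positive roots, and we use that one. A downward strand labelled by $X$ is read as an upward strand labelled by $X^*$.

\subsection{Skein categories}
For an oriented surface $S$, the objects of $\SkC(S)$ are finite sets of framed points labelled by objects of $\Ca$. Morphisms are linear combinations of $\Ca$-coloured ribbon graphs in $S\times[0,1]$, modulo isotopy and the relations that hold inside a ball under the Reshetikhin--Turaev functor \cite{RT,Walker,Cooke}. The skein module $\SkMod(M)$ is defined in the same way by closed graphs in $M$. A \emph{module} over $\SkC(S)$ is a contravariant linear functor to vector spaces.

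If $S$ is connected, every object is isomorphic to a single labelled point at a fixed base point. We therefore take the objects of $\SkC(S)$ to be those of $\Ca$. There are no non-zero morphisms $V_\mu\to V_\nu$ unless $\mu-\nu$ is in the root lattice. A module is \emph{neutral} if it vanishes on all $V_\mu$ with $\mu$ outside the root lattice.

\begin{definition}
For a dominant weight $\mu$, let $I_{\not\geq\mu}$ be the ideal of $\SkC(S)$ spanned by the morphisms which factor through some $V_\nu$ with $\nu\not\geq\mu$. The ideal $I_{<\mu}\subset I_{\not\geq\mu}$ is defined in the same way using the weights $\nu<\mu$.
\end{definition}

Let $\varphi$ be an orientation preserving diffeomorphism of $\Sigma$ which is the identity near the base point, and let $M_\varphi$ be its mapping torus. Cutting along a fibre gives the gluing formula \cite{Walker,GJS}
\begin{equation}\label{eq:gluing}
\SkMod(M_\varphi)\ \cong\ \bigoplus_{X\in\Ca}\End_{\SkC(\Sigma)}(X)\ \Big/\ \bigl\langle\, hf-\varphi(f)h\ \big|\ f\colon X\to Y,\ h\colon Y\to X\,\bigr\rangle\ .
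\end{equation}

\subsection{Diagrams and handle slides}\label{sec:diagrams}
Fix a nowhere vanishing one-form $\xi$ on $\So$. Locally it is a positive multiple of $dy$ in oriented coordinates $(x,y)$, so we may speak of upward and horizontal directions on $\So$. Fix a short interval $J\subset\partial\So$, and arrange that $J$ is vertical with the surface on its right. We place the base point next to $J$.

Let $f\colon X\to Y$ be a ribbon graph in $\So\times[0,1]$. Move its two ends along the boundary of $\So\times[0,1]$ to $J$, so that the incoming end is at a point $p_0$ and the outgoing end at a point $p_1$ above $p_0$. Projecting to $\So$ gives a blackboard framed \emph{diagram} $D_f$ which runs upward near both ends. We do this so that the diagram of an identity is an upward arc alongside $J$. To draw $hf$, place the ends of $D_h$ above those of $D_f$ on $J$, let $D_h$ pass over $D_f$ wherever the two meet, and join the two middle ends.

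The manifold $\Sigma\times[0,1]$ is obtained from $\So\times[0,1]$ by attaching a $2$-handle along $\partial\So\times\{1/2\}$. In a diagram the attaching circle is a curve $c$ parallel to $\partial\So$ which passes over the incoming end and under the outgoing end. We give $c$ the boundary orientation, so it runs downward along $J$.

\begin{definition}
Let $D$ be a diagram with an upward arc running alongside $J$ between $p_0$ and $p_1$. The \emph{handle slide} $D'$ of this arc is its oriented band sum with $c$.
\end{definition}

By general position with respect to the cocore of the $2$-handle, the map
\[
\Hom_{\SkC(\So)}(X,Y)\longrightarrow\Hom_{\SkC(\Sigma)}(X,Y)
\]
is surjective, and its kernel is spanned by the differences $D-D'$. Here we use that the band of any slide can be moved along $c$ to the middle of $J$.

\section{The highest weight state sum}\label{sec:statesum}
In this section $\mu$ is any dominant weight. We define $\Phi_\mu$ and determine its behaviour under composition, handle slides and diffeomorphisms.

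\subsection{Definition}
Put $L:=H_1(\So;\Z)\otimes P=H_1(\Sigma;\Z)\otimes P$. This lattice carries the non-degenerate alternating form
\[
\Omega(a\otimes\alpha,\,b\otimes\beta):=(a\cdot b)\,(\alpha,\beta)\ ,
\]
where a positive crossing of $a$ over $b$ contributes $+1$ to $a\cdot b$.

\begin{definition}
The \emph{quantum torus} $\Ta$ has basis $(e_a)_{a\in L}$ and product $e_ae_b=q^{\Omega(a,b)}e_{a+b}$.
\end{definition}

Let $D$ be the diagram of an endomorphism of $V_\mu$. After an isotopy all crossings and coupons are upright, and the strands have finitely many horizontal tangencies, which are cups and caps. The Reshetikhin--Turaev rules attach a linear map to each of these pieces.

Choose weight bases of all labels. A \emph{state} $s$ assigns a basis vector to each arc between the pieces, with the highest weight vector $v_\mu$ on the two end arcs. Its \emph{coefficient} $w(s)$ is the product of the corresponding matrix entries of all pieces. Every piece preserves the total weight. So if $w(s)\neq0$, the weights of the basis vectors form a $P$-valued one-chain with boundary $\mu(p_1-p_0)$. Closing it up along $J$ gives a class $[s]\in L$.

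\begin{definition}
The \emph{highest weight state sum} of $D$ is $\Phi_\mu(D):=\sum_s w(s)\,e_{[s]}\in\Ta$.
\end{definition}

\begin{lemma}\label{lem:welldefined}
The state sum defines a linear map $\Phi_\mu\colon\End_{\SkC(\So)}(V_\mu)\to\Ta$ with $\Phi_\mu(\id)=1$. It is unchanged by homotopies of $\xi$ which are constant near $J$.
\end{lemma}
\begin{proof}
Suppose that two diagrams, or two linear combinations of diagrams, agree outside a small coordinate rectangle and have the same Reshetikhin--Turaev invariant inside it. The class $[s]$ depends only on the part of $s$ outside the rectangle, because the rectangle is contractible. Fix this part and sum over the rest. The result is a matrix entry of the Reshetikhin--Turaev invariant, so the two state sums agree.

A generic isotopy of the graph, or homotopy of $\xi$, changes the diagram by a finite sequence of the local moves for ribbon graph diagrams \cite{RT,TuraevBook}, and these are of the above kind. So is a skein relation, once its ball has been shrunk and moved to a position where nothing lies over or under it. The identity has a single state, of coefficient $1$ and class $0$.
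\end{proof}

\subsection{Composition}

\begin{proposition}\label{prop:hom}
The map $\Phi_\mu$ is an algebra homomorphism and vanishes on $I_{\not\geq\mu}$.
\end{proposition}
\begin{proof}
Let $f\colon V_\mu\to X$ and $h\colon X\to V_\mu$ be ribbon graphs, and let $s$ be a state of the diagram of $hf$ with $w(s)\neq0$. Call a crossing \emph{mixed} if it involves both $D_f$ and $D_h$.

Follow the flow of weight through $D_f$ alone. Weight $\mu$ enters at the incoming end. It is conserved at the cups, caps, coupons and self-crossings of $D_f$. At a mixed crossing $z$ the strand of $D_f$ is the underpassing one, so by (Q2) it gains some weight $\eta_z\geq0$. The basis vector of $X$ at the junction of $D_f$ and $D_h$ therefore has weight
\[
\mu+\sum_z\eta_z\ \geq\ \mu\ .
\]
If $X=V_\nu$ with $\nu\not\geq\mu$, there is no such weight, and $\Phi_\mu(hf)=0$.

If $X=V_\mu$, the vector at the junction is $v_\mu$ and all $\eta_z$ vanish. Only the diagonal term of (Q2) then occurs at the mixed crossings. So $s$ is the same as a pair of states $s_f$ of $D_f$ and $s_h$ of $D_h$, and $[s]=[s_h]+[s_f]$. The two chains are closed up along disjoint segments of $J$. Hence the resulting cycles meet only at the mixed crossings, and these contribute $q^{\Omega([s_h],[s_f])}$ in total. This gives $\Phi_\mu(hf)=\Phi_\mu(h)\Phi_\mu(f)$.
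\end{proof}

We will repeatedly split $V_\mu$ into several strands. If $\mu=\mu_1+\dots+\mu_k$ with all $\mu_j$ dominant, write
\begin{equation}\label{eq:split}
V_\mu\ \xrightarrow{\ \iota\ }\ V_{\mu_1}\otimes\dots\otimes V_{\mu_k}\ \xrightarrow{\ \pi\ }\ V_\mu
\end{equation}
for the morphisms of $\Ca$ which match the highest weight vectors. By (Q1) they are mutually inverse modulo $I_{<\mu}$.

\begin{lemma}\label{lem:surjective}
If $\langle\mu,\alpha_i^\vee\rangle\geq1$ for all $i$, then $\Phi_\mu$ is surjective.
\end{lemma}
\begin{proof}
Split $V_\mu$ as $V_{\mu-\omega_i}\otimes V_{\omega_i}$. Let $\gamma$ be a simple loop based next to $J$, and let $Z_\gamma$ be the braid which moves the second strand along $\gamma$. For one of the two orientations of $\gamma$ the diagram of $\pi Z_\gamma\iota$ has no crossings. It then has a single state with non-zero coefficient, so its state sum is a non-zero multiple of $e_{[\gamma]\otimes\omega_i}$. The morphism $\pi Z_\gamma^{-1}\iota$ is its inverse modulo $I_{<\mu}$, and hence maps to a non-zero multiple of $e_{-[\gamma]\otimes\omega_i}$. These elements generate $\Ta$.
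\end{proof}

\subsection{Handle slides}
The next computation is where the weight $\lambda=(2g-2)\rho$ enters.

\begin{proposition}\label{prop:slide}
Let $D'$ be obtained from $D$ by a handle slide. For a state $s$ of $D$, let $\nu(s)$ be its weight on the arc that is slid. Then
\[
\Phi_\mu(D')=\sum_s q^{\,2\varepsilon(\mu-\lambda,\,\nu(s))}\,w(s)\,e_{[s]}\ .
\]
\end{proposition}
\begin{proof}
The diagram $D'$ has two new crossings. At the first, the underpassing strand is the incoming end. It carries $v_\mu$, which is killed by every $E$ in (Q2). At the second, the overpassing strand is the outgoing end. It must leave with $v_\mu$, which is not in the image of any $F$ in (Q2). Thus only the diagonal terms contribute. By (Q3) the whole new arc carries one basis vector, so the states of $D'$ correspond to those of $D$. Their classes agree, since $c$ is null-homologous in $\So$.

Let $\nu$ be the weight on the new arc. The two crossings have the same sign $\varepsilon'$ and contribute $q^{2\varepsilon'(\mu,\nu)}$.

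By the Poincar\'e--Hopf theorem, the turning number of $c$ with respect to $\xi$ is $\chi(\So)=1-2g$. The same band sum with a small clockwise circle in place of $c$ would leave the turning of the arc unchanged, and that circle has turning number $-1$. So the slide adds $(1-2g)+1=2-2g$ full turns. Altogether $w(s)$ is multiplied by
\[
q^{\,2(\varepsilon'\mu+\varepsilon(2-2g)\rho,\ \nu)}\ .
\]

It remains to show that $\varepsilon'=\varepsilon$. Neither sign depends on $g$ or $\mu$, so let $\So$ be a disk and $\mu\neq0$. Add the closed curve $c$, labelled by $X$, to the diagram of the identity. By the argument just given, its state sum is $\sum_\nu\dim X_\nu\,q^{2(\varepsilon'\mu+\varepsilon\rho,\nu)}$. Now $c$ is a meridian, so this number is also given by (Q4). As $X$ is arbitrary and $q$ is not a root of unity, $\varepsilon'\mu+\varepsilon\rho$ is Weyl conjugate to $\pm(\mu+\rho)$. Comparing lengths and using $(\mu,\rho)>0$ gives $\varepsilon'=\varepsilon$.
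\end{proof}

\subsection{Diffeomorphisms}
Let $\varphi$ be a diffeomorphism of $\So$ which is the identity on a collar of the boundary containing the base point. It preserves $\Omega$, so $\varphi_*(e_a):=e_{\varphi a}$ is an automorphism of $\Ta$.

\begin{lemma}\label{lem:mcg}
There is a unit $u\in\Ta$ such that $\Phi_\mu(\varphi(f))=u\,\varphi_*(\Phi_\mu(f))\,u^{-1}$ for all $f$.
\end{lemma}
\begin{proof}
By construction $\Phi_\mu(\varphi(f))$ is obtained by applying $\varphi_*$ to the state sum of $f$ formed with $\varphi^*\xi$ in place of $\xi$. The two forms agree near $\partial\So$. After a homotopy they agree outside thin annuli around a closed oriented multicurve $\delta$, and across each annulus one makes a full turn relative to the other.

Draw $f$ with no crossings or coupons in these annuli. By (Q3), changing the form multiplies $w(s)$ by $q^{2\Omega(b,[s])}$, where $b=\pm[\delta]\otimes\rho\in L$ with a sign independent of $s$. Since $e_be_ae_b^{-1}=q^{2\Omega(b,a)}e_a$, we can take $u=e_{\varphi b}$.
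\end{proof}

\part{Closed surfaces and three-manifolds}

\section{Generators of the skein category}\label{sec:generators}
We now glue in the disk. For $\mu=\lambda$ the state sum survives, which gives the lower bound. For most other weights its failure to survive produces a relation, which gives the upper bound.

\subsection{The lower bound}

\begin{proposition}\label{prop:descends}
For $g\geq2$ the state sum induces a surjective algebra homomorphism
\[
\Phi\colon E:=\End_{\SkC(\Sigma)}(V_\lambda)\big/I_{\not\geq\lambda}\longrightarrow\Ta\ .
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:slide} the map $\Phi_\lambda$ is invariant under handle slides, so it descends to $\Sigma$. The functor $\SkC(\So)\to\SkC(\Sigma)$ is full, hence the ideal $I_{\not\geq\lambda}$ for $\Sigma$ is the image of the one for $\So$. Now apply Proposition~\ref{prop:hom} and Lemma~\ref{lem:surjective}.
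\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $V_\lambda$ were such a retract, its identity would lie in $I_{\not\geq\lambda}$. This contradicts $\Phi(\id)=1$. For the second claim consider the neutral module
\[
F(X):=\Hom_{\SkC(\Sigma)}(X,V_\lambda)\big/I_{\not\geq\lambda}\ .
\]
We have $F(V_\lambda)=E\neq0$, and $F(\emptyset)=F(V_0)=0$ because $0\not\geq\lambda$.
\end{proof}

\begin{remark}\label{rem:isogeny}
Let $G'$ be a quotient of $G$ by a central subgroup. Then $\Rep_qG'$ is a ribbon subcategory of $\Ca$ containing $V_\lambda$, and its skein category maps to $\SkC(\Sigma)$. Linear functors preserve retracts and direct sums, so Theorem~\ref{thm:A} also holds for $G'$.
\end{remark}

\subsection{The upper bound}

\begin{proposition}\label{prop:reduce}
Let $\mu$ be dominant with $\langle\mu,\alpha_i^\vee\rangle\geq2$. Then in $\SkC(\Sigma)$ we have
\[
\bigl(q^{2(\mu-\lambda,\omega_i)}-1\bigr)\,\id_{V_\mu}\ \in\ I_{<\mu}\ .
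\]
\end{proposition}
\begin{proof}
Split $V_\mu$ as $X=V_{\omega_i}\otimes V_{\omega_i}\otimes V_{\mu-2\omega_i}$. View $X$ as three points in a small disk $\Delta\subset\So$, with the first strand next to $J$. Sliding the first strand of $\pi\iota=\id$ over the handle gives $z=\pi Z\iota$, where $Z$ is a framed braid which moves the first point once around $\partial\So$. Thus $z$ becomes the identity in $\SkC(\Sigma)$.

We claim that $z$ is a scalar modulo $I_{<\mu}$ in $\SkC(\So)$. Let $B$ be the group of framed braids in $\So$ on the three points whose permutation fixes the third point. Let $N$ be the normal closure of those supported in $\Delta$. A braid supported in $\Delta$ is a morphism of $\Ca$, so by (Q1) it is a scalar modulo $I_{<\mu}$. The same then holds for all elements of $N$, and it suffices to show that $Z\in N$.

Write $\Pi=\pi_1(\So)$. By general position, the pure framed braid group surjects onto $\Pi^3$, with kernel normally generated by the framing twists and the meridians of the diagonals. These lie in $N$. The quotient of $B$ by this kernel is $\bigl((\Pi\times\Pi)\rtimes\Z/2\bigr)\times\Pi$. The exchange of the first two points lies in $N$ as well. Killing it identifies the first two copies of $\Pi$. Since these copies commute with each other, their common image in $B/N$ is abelian. The loop $\partial\So$ is a product of commutators, so $Z\in N$. This proves the claim.

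The scalar equals $\Phi_\mu(z)$ by Proposition~\ref{prop:hom}. The diagram $\pi\iota$ has one state with non-zero coefficient, and there the first strand has weight $\omega_i$. Proposition~\ref{prop:slide} gives $\Phi_\mu(z)=q^{2\varepsilon(\mu-\lambda,\omega_i)}$. Passing to $\SkC(\Sigma)$, where $z=\id$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mu\notin\Lambda_g$ be dominant. For some $i$ we have $\langle\mu,\alpha_i^\vee\rangle\geq2$ and $(\mu-\lambda,\omega_i)\neq0$. Since $q$ is not a root of unity, Proposition~\ref{prop:reduce} shows that $V_\mu$ is a retract of a finite sum of objects $V_\nu$ with $\nu<\mu$. Only finitely many dominant weights lie below $\mu$, so the first claim follows by induction.

Now let $\mu\in\Lambda_g$ and $S=\{j\mid\langle\mu,\alpha_j^\vee\rangle\leq1\}$. Then $\lambda-\mu$ is orthogonal to $\omega_i$ for all $i\notin S$. Hence
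\[
\lambda-\mu=\sum_{j\in S}c_j\alpha_j\ ,\qquad \langle\lambda-\mu,\alpha_j^\vee\rangle\in\{2g-2,\,2g-3\}\quad\text{for } j\in S\ .
\]
The Cartan matrix of $S$ is invertible. So $\mu$ is determined by $S$ and a choice among two values for each $j\in S$, which gives $|\Lambda_g|\leq3^r$. The inverse of a Cartan matrix of finite type has non-negative entries, so $c_j\geq0$ when $g\geq2$. In that case $\lambda$ is dominant, and it lies in $\Lambda_g$ by definition.
\end{proof}

In particular, for $g\geq2$ the only weight $\mu\in\Lambda_g$ with $\mu\geq\lambda$ is $\lambda$ itself. Therefore
\begin{equation}\label{eq:quotientgenerated}
\text{every object of }\ \SkC(\Sigma)/I_{\not\geq\lambda}\ \text{ is a retract of some }\ V_\lambda^{\oplus m}\ .
\end{equation}

\subsection{The case of \texorpdfstring{$SL_2$}{SL2}}
We identify $P$ with $\Z$, so that $V_1$ is the two-dimensional representation. Then $\Lambda_g=\{0,1\}$ for $g\leq1$, and $\Lambda_g=\{0,1,2g-2\}$ for $g\geq2$.

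\begin{proposition}\label{prop:sl2}
For $G=SL_2$ and $g\geq2$ the map $\Phi\colon E\to\Ta$ is an isomorphism.
\end{proposition}
\begin{proof}
Put $n=2g-2$. By \eqref{eq:split} we may compute $E$ as the endomorphisms of $n$ points labelled by $V_1$, modulo $I_{\not\geq\lambda}$. Every simple module is a summand of a tensor power of $V_1$, and the morphisms between these powers are spanned by Temperley--Lieb diagrams. So $E$ is spanned by framed tangles, and each crossing is a linear combination of its two smoothings.

We first show that braids span. Displace the top points slightly from the bottom points, project a tangle to $\Sigma$ and smooth all crossings. If an arc joins two bottom points, we push it downward and see that the diagram factors through $n-2$ points; it is then zero in $E$. Otherwise all arcs run from bottom to top. The diagram is then the product of a braid with endomorphisms consisting of $n$ vertical strands and one horizontal simple closed curve. Bring such a curve next to one of the strands. Seen from the side the two form a crossing, and both smoothings are braids which move that strand along the curve. Thus braids span $E$.

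As in the proof of Proposition~\ref{prop:reduce}, the normal closure of the braids supported in a disk acts by scalars. Since $n\geq2$, the quotient of the framed braid group by this subgroup is $H_1(\Sigma;\Z)$. Choose simple loops $\gamma_1,\dots,\gamma_{2g}$ representing a basis. Then $E$ is spanned by the ordered Laurent monomials in the elements $\pi Z_{\gamma_j}\iota$ from Lemma~\ref{lem:surjective}. The map $\Phi$ sends these monomials to non-zero multiples of distinct basis vectors, so it is injective. It is surjective by Proposition~\ref{prop:descends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $g\leq1$, Theorem~\ref{thm:B} shows that every $V_m$ with $m$ even is a retract of a sum of copies of $\emptyset$. Hence $\Gamma$ is an equivalence on neutral modules.

Let $g\geq2$. The induction in the proof of Theorem~\ref{thm:B} shows the same for all even $m<2g-2$. So a module is neutral and killed by $\Gamma$ if and only if it vanishes on every $V_m$ with $m\not\geq\lambda$, that is, if and only if it factors through $\SkC(\Sigma)/I_{\not\geq\lambda}$. By \eqref{eq:quotientgenerated} such modules are the same as modules over $E$, and $E\cong\Ta$.
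\end{proof}

\section{An adjunction inequality for skein modules}\label{sec:3mfd}
Finally we prove Theorem~\ref{thm:D}. For an algebra $A$ with an automorphism $\theta$, write
\[
HH_0(A,\theta):=A\big/\langle\,xy-\theta(y)x\mid x,y\in A\,\rangle\ .
\]

\begin{lemma}\label{lem:torustrace}
Let $\theta(x)=u\,\varphi_*(x)\,u^{-1}$ for a unit $u\in\Ta$. Then $HH_0(\Ta,\theta)$ has dimension $|\Tors H_1(M_\varphi;\Z)|^{\,r}$.
\end{lemma}
\begin{proof}
Left multiplication by $u^{-1}$ identifies $HH_0(\Ta,\theta)$ with $HH_0(\Ta,\varphi_*)$. Since $\varphi$ preserves $\Omega$, the formula $v\cdot x=e_{\varphi v}\,x\,e_v^{-1}$ defines an action of the group $L$ on $\Ta$, and $HH_0(\Ta,\varphi_*)$ is its space of coinvariants.

This action permutes the lines spanned by the $e_a$. Its orbits are the cosets of $(\varphi-1)L$, and each line has stabilizer $K=\ker(\varphi-1)$. An element $v\in K$ multiplies $e_a$ by $q^{2\Omega(v,a)}$. So the coset of $a$ contributes one dimension if $\Omega(K,a)=0$, and nothing otherwise.

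Over $\mathbb{Q}$ the orthogonal complement of $K$ is the image of $\varphi-1$. The contributing cosets therefore form the torsion subgroup of $L/(\varphi-1)L$. It remains to recall that $L=H_1(\Sigma;\Z)^{\oplus r}$ and that $H_1(M_\varphi;\Z)$ is the direct sum of $\Z$ and the cokernel of $\varphi-1$ on $H_1(\Sigma;\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A graph transverse to $\Sigma$ meets a thin collar of $\Sigma$ in the identity of an object of $\SkC(\Sigma)$. By Theorem~\ref{thm:B} this identity is a sum of morphisms which factor through objects $V_\mu$ with $\mu\in\Lambda_g$. This proves the first part.

For the second part write $M=M_\varphi$. After an isotopy, $\varphi$ is the identity on the removed disk and on a collar of it containing the base point. Put $I=I_{\not\geq\lambda}$; this ideal is preserved by $\varphi$. Under \eqref{eq:gluing}, the subspace $\SkMod_{\not\geq\lambda}(M)$ is spanned by the endomorphisms of the objects $V_\nu$ with $\nu\not\geq\lambda$. By the relation $hf=\varphi(f)h$ it is also the span of all endomorphisms in $I$. Hence there is a natural map
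\begin{equation}\label{eq:toplayer}
HH_0(E,\varphi)\longrightarrow\SkMod(M)/\SkMod_{\not\geq\lambda}(M)\ .
\end{equation}

We show that it is an isomorphism. Using \eqref{eq:quotientgenerated}, choose for each $X$ morphisms $a_j\colon X\to V_\lambda$ and $b_j\colon V_\lambda\to X$ with $\sum_jb_ja_j\equiv\id_X$ modulo $I$, taking identities for $X=V_\lambda$. For an endomorphism $f$ of $X$ put
\[
T(f):=\sum_j\varphi(a_j)\,f\,b_j\ \in\ HH_0(E,\varphi)\ .
\]
This vanishes on $I$. Let $f\colon X\to Y$ and $h\colon Y\to X$, and let $a'_l,b'_l$ be the choices for $Y$. Then
\[
T(hf)=\sum_{j,l}\bigl(\varphi(a_j)\,h\,b'_l\bigr)\bigl(a'_l\,f\,b_j\bigr)
=\sum_{j,l}\varphi(a'_l\,f\,b_j)\,\varphi(a_j)\,h\,b'_l=T(\varphi(f)h)\ .
\]
So $T$ is defined on the target of \eqref{eq:toplayer}, and it is a left inverse. In that target $\varphi(a_j)fb_j$ equals $fb_ja_j$, so $T$ is also a right inverse.

By Proposition~\ref{prop:descends} and Lemma~\ref{lem:mcg}, the map $\Phi$ induces a surjection $HH_0(E,\varphi)\to HH_0(\Ta,\theta)$. For $G=SL_2$ it is an isomorphism by Proposition~\ref{prop:sl2}. The theorem now follows from Lemma~\ref{lem:torustrace}.
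\end{proof}

\begin{example}
Let $M=\Sigma\times S^1$ with $g\geq2$. The coefficient of $e_0$ is a trace on $\Ta$. It gives a functional on $\SkMod(M)$ which takes the value $1$ on the circle $\{\mathrm{pt}\}\times S^1$ labelled by $V_{(2g-2)\rho}$, and which vanishes on every graph disjoint from a fibre. This circle has a neutral label, but it is not in the image of $\SkAlg(\Sigma)$.
\end{example}

\end{document}
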